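\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\vspan}[1]{\langle #1 \rangle}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathcal P}
\newcommand{\mq}{\mathcal Q}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof for the association scheme on the anisotropic points of elliptic and hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adriaensen and De Boeck showed that the anisotropic points of an elliptic or hyperbolic quadric in $\pg(n,q)$, $q$ odd, carry a $5$-class association scheme ($4$-class if $q=3$), and they found its matrices of eigenvalues and dual eigenvalues.
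We give a short proof of this theorem.
Viewing the quadric as a hyperplane section of a parabolic quadric turns tangency into orthogonality.
This leads to four matrix identities, from which the eigenspaces and eigenvalues can be read off.
\end{abstract}

\section{Introduction}

Pairs of points off a quadric can be sorted by the number of points that their joining line has on the quadric.
In even characteristic this leads to association schemes, see \cite[\S 12.1]{bcn} and \cite{vanhove}.
In odd characteristic the points off the quadric, called \emph{anisotropic}, come in two types, according to the square class of the quadratic form.
Bannai, Hao, and Song \cite{bhs} studied the orbital scheme on the points of one type, whose number of classes grows with $q$.
For elliptic and hyperbolic quadrics in $\pg(n,q)$, schemes defined by the joining line were first found for $n=3$, see \cite[\S 12.2]{bcn} and \cite{fppr,adr}, and for $q=3$, see \cite[\S 3.1.3]{bvm}.

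Adriaensen and De Boeck \cite{adb} settled the general case.
They proved that one gets an association scheme by recording, for two distinct anisotropic points,
\begin{itemize}
 \item the number of points of the quadric on their joining line,
 \item whether their types agree,
\end{itemize}
and they determined its eigenvalues and dual eigenvalues.
Their proof classifies the planes through a line and counts configurations in each kind of plane.
Together with a lemma on conics and a separate algebraic count, this gives 39 formulae for intersection numbers, after which the intersection matrices are diagonalised.
We know of no other proof of the general statement.
The recent related papers \cite{gol,sma} also work with intersection numbers.

In this paper we construct the eigenspaces directly.
The geometry is confined to a double count in a pencil of hyperplanes (Lemma~\ref{Lm:Pencil}) and a lift to a parabolic quadric (Lemma~\ref{Lm:Lift}).
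The only facts that we quote are the sizes of quadrics and of some of their sections.
The rest is linear algebra, and the scheme property follows by comparing dimensions.

The tools themselves are known.
The lift is the finite analogue of Lie's passage from spheres to oriented spheres, and such quotients of affine polar spaces were studied by Cuypers and Pasini \cite{cp}.
For $\mq^+(3,q)$ it also occurs in \cite[\S 4.4]{adb}, where it relates cocliques of the scheme to partial ovoids.
The property of the parabolic quadric that we exploit is that its points and tangent hyperplanes form a symmetric design, usually attributed to Higman \cite{higman}.
Extracting spectra from the blocks of a quadratic matrix identity is a standard device, see e.g.\ \cite{cgs}.
The sign change $D$ below and the use of traces for multiplicities appear in \cite[\S\S 4.3, 5]{adb}.
Our contribution is to show that these tools suffice to prove the whole theorem.

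\paragraph{Overview.}
Section~\ref{Sec:Prel} recalls what we need about quadrics and association schemes.
Section~\ref{Sec:Scheme} proves the theorem of Adriaensen and De Boeck, stated as Theorem~\ref{Thm:Main}.
In Section~\ref{Sec:Ortho} the same identities give the spectrum of the orthogonality graph.

\section{Preliminaries}\label{Sec:Prel}

We fix an odd prime power $q$ and write $\theta_k=(q^{k+1}-1)/(q-1)$ for $k\geq -1$.
The symbols $I$, $J$, and $\one$ stand for identity matrices, all-one matrices (not necessarily square), and all-one vectors.
Projective points are written $X,Y,\dots$, and $x,y,\dots$ are vectors representing them.

\subsection{Quadrics}

Let $B$ be a non-degenerate symmetric bilinear form on $\FF_q^{k+1}$, with polarity $\perp$, and put $\kappa(x)=B(x,x)$.
The points with $\kappa(x)=0$ form a non-degenerate quadric $\mq^\eps(k,q)$ in $\pg(k,q)$.
It is \emph{parabolic} ($\eps=0$) if $k$ is even, and \emph{hyperbolic} ($\eps=1$) or \emph{elliptic} ($\eps=-1$) if $k$ is odd.
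A line is \emph{tangent} or \emph{secant} if it has exactly one or exactly two points on the quadric, respectively.

Let $X$ be anisotropic and let $Y\neq X$ be any point.
The points of the quadric on $\vspan{X,Y}$ correspond to the roots $\lambda$ of $\kappa(\lambda x+y)=\kappa(x)\lambda^2+2B(x,y)\lambda+\kappa(y)$.
Hence
\begin{equation}\label{Eq:Tangent}
 \vspan{X,Y}\text{ is tangent}\iff B(x,y)^2=\kappa(x)\kappa(y).
\end{equation}

\begin{res}[{\cite[Theorem 1.41 and \S 1.7]{ht}}]\label{Res:Sizes}
 Let $\mq=\mq^\eps(k,q)$ with $\eps\in\{0,\pm1\}$.
 \begin{enumerate}
  \item $|\mq|=\theta_{k-1}+\eps q^{(k-1)/2}$.
  \item If $\pi\subseteq\mq$ is a subspace of projective dimension $d$, then $\pi^\perp\cap\mq$ is a cone with vertex $\pi$ over a $\mq^\eps(k-2d-2,q)$. It therefore has $\theta_{k-d-2}+\eps q^{(k-1)/2}$ points.
  \item If $\pi$ is an anisotropic point or a secant line, then $\pi^\perp\cap\mq$ is a non-degenerate quadric of $\pi^\perp$.
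 \end{enumerate}
\end{res}

\subsection{Association schemes}

Let $A_0=I,A_1,\dots,A_d$ be non-zero symmetric $\{0,1\}$-matrices, indexed by a finite set $\pp$, with sum $J$.
They form a \emph{$d$-class association scheme} if their real span is closed under multiplication.
The span then has a basis of pairwise orthogonal idempotents $E_0=J/|\pp|,E_1,\dots,E_d$.
The \emph{matrices of eigenvalues} $\mathbf P$ and \emph{dual eigenvalues} $\mathbf Q$ are defined by
\[
 A_i=\sum_j\mathbf P(j,i)E_j,\qquad E_j=\frac1{|\pp|}\sum_i\mathbf Q(i,j)A_i.
\]
We will use the following standard criterion.

\begin{lm}\label{Lm:Criterion}
 Let $A_0=I,A_1,\dots,A_d$ be non-zero symmetric $\{0,1\}$-matrices with sum $J$.
 Suppose that $\RR^\pp$ is the orthogonal direct sum of non-zero subspaces $V_0=\vspan\one,V_1,\dots,V_d$, and that each $A_i$ acts on each $V_j$ as a scalar $\mathbf P(j,i)$.
 Then the $A_i$ form an association scheme with matrix of eigenvalues $\mathbf P$, and
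 \[
  \mathbf Q(i,j)=\frac{\mathbf P(j,i)}{\mathbf P(0,i)}\dim V_j.
 \]
\end{lm}

\begin{proof}
 Let $E_j$ be the orthogonal projection onto $V_j$.
 The $E_j$ span an algebra of dimension $d+1$.
 It contains the $d+1$ linearly independent matrices $A_i=\sum_j\mathbf P(j,i)E_j$, so it equals their span.
 Expanding either $A_i$ or $E_j$ in $\Tr(A_iE_j)$ gives $\mathbf P(j,i)\dim V_j=\mathbf Q(i,j)\mathbf P(0,i)$.
\end{proof}

\section{The scheme from elliptic and hyperbolic quadrics}\label{Sec:Scheme}

From now on $n\geq3$ is odd, $\eps=\pm1$, and $\mq=\mq^\eps(n,q)$.
The set $\pp$ of anisotropic points splits into two \emph{types}: $X\in\pp_+$ if $\kappa(x)$ is a square, and $X\in\pp_-$ otherwise.
Let $R_0$ be the identity relation on $\pp$.
Table~\ref{Tab:Rel} defines the relations $R_1,\dots,R_5$ on pairs of distinct points $X,Y\in\pp$.
By \eqref{Eq:Tangent}, anisotropic points on a common tangent line have the same type, so these symmetric relations partition $\pp\times\pp$.
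Let $A_i$ be the adjacency matrix of $R_i$.

\begin{table}[ht]
 \centering
 \begin{tabular}{c||c|c|c|c|c}
  & $R_1$ & $R_2$ & $R_3$ & $R_4$ & $R_5$\\ \hline\hline
  $|\vspan{X,Y}\cap\mq|$ & 1 & 2 & 0 & 2 & 0\\
  types of $X$ and $Y$ & equal & equal & equal & different & different
 \end{tabular}
 \caption{The five non-identity relations.}
 \label{Tab:Rel}
\end{table}

To treat both values of $\eps$ at once, put
\[
 r=\eps q^{\frac{n-3}2},\qquad s=qr=\eps q^{\frac{n-1}2},\qquad t=qs-1.
\]
Then $\theta_{n-2}-\theta_{n-3}=rs$ and $\theta_{n-1}-\theta_{n-2}=s^2$.
Result~\ref{Res:Sizes} gives
\begin{equation}\label{Eq:Sizes}
 |\mq|=\theta_{n-1}+s,\qquad |\pp|=st,\qquad
 |Z^\perp\cap\mq|=\begin{cases}\theta_{n-2}&\text{if }Z\in\pp,\\ \theta_{n-2}+s&\text{if }Z\in\mq.\end{cases}
\end{equation}

\begin{df}
 Let $N\in\RR^{\pp\times\mq}$ and $C\in\RR^{\mq\times\mq}$ have $(X,Y)$-entry $1$ if $X\perp Y$, and $0$ otherwise.
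 Let $D\in\RR^{\pp\times\pp}$ be diagonal, with entries $1$ on $\pp_+$ and $-1$ on $\pp_-$.
 Finally, put
 \[
  T=A_0+A_1,\qquad S=A_2-A_3+A_4-A_5,\qquad K=\theta_{n-2}J-NN^\top.
 \]
\end{df}

Thus $S$ has zero diagonal, and $S(X,Y)=|\vspan{X,Y}\cap\mq|-1$ for $X\neq Y$.
Also, $T(X,Y)=1$ if and only if $B(x,y)^2=\kappa(x)\kappa(y)$, including when $X=Y$.
The matrix $T$ is block diagonal, with blocks $T_+$ and $T_-$ indexed by $\pp_+$ and $\pp_-$, so it commutes with $D$.
Conjugation by $D$ fixes $A_0,\dots,A_3$ and negates $A_4$ and $A_5$.
Therefore $A_1=T-I$ and
\begin{equation}\label{Eq:Ai}
 \begin{aligned}
  4A_2&=(J+DJD-2T)+(S+DSD), &\qquad 4A_4&=(J-DJD)+(S-DSD),\\
  4A_3&=(J+DJD-2T)-(S+DSD), & 4A_5&=(J-DJD)-(S-DSD).
 \end{aligned}
\end{equation}

\subsection{Two counting arguments}

\begin{lm}\label{Lm:Pencil}
 Every line $\ell$ satisfies $|\ell^\perp\cap\mq|=\theta_{n-3}+r\,(|\ell\cap\mq|-1)$.
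\end{lm}

\begin{proof}
 The $q+1$ hyperplanes $Z^\perp$ with $Z\in\ell$ cover each point of $\ell^\perp$ exactly $q+1$ times, and every other point once.
 So by \eqref{Eq:Sizes},
 \[
  (q+1)\theta_{n-2}+s\,|\ell\cap\mq|=\theta_{n-1}+s+q\,|\ell^\perp\cap\mq|.
 \]
 Now use $(q+1)\theta_{n-2}-\theta_{n-1}=q\theta_{n-3}$ and divide by $q$.
\end{proof}

\begin{lm}\label{Lm:Lift}
 Let $\tau\in\{+,-\}$, and let $N_\tau$ consist of the rows of $N$ indexed by $\pp_\tau$.
 Then
 \[
  M=\begin{pmatrix}C&2N_\tau^\top\\ N_\tau&T_\tau\end{pmatrix}
  \qquad\text{satisfies}\qquad
  M^2=s^2I+\theta_{n-2}\begin{pmatrix}J&2J\\ J&2J\end{pmatrix}.
 \]
\end{lm}

\begin{proof}
 Choose $c\in\FF_q^*$, a square if $\tau=+$ and a non-square if $\tau=-$.
 The bilinear form
 \[
  \big((x,a),(y,b)\big)\mapsto B(x,y)-cab
 \]
 on $\FF_q^{n+1}\oplus\FF_q$ defines a parabolic quadric $\widehat\mq$ in $\pg(n+1,q)$.
 Two distinct points of $\widehat\mq$ span a secant line or a line of $\widehat\mq$.
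 In both cases, Result~\ref{Res:Sizes} shows that exactly $\theta_{n-2}$ points of $\widehat\mq$ are orthogonal to both.
 A single point of $\widehat\mq$ is orthogonal to $\theta_{n-1}=\theta_{n-2}+s^2$ points of $\widehat\mq$.

 Dropping the last coordinate maps $\widehat\mq$ onto $\mq\cup\pp_\tau$.
 Above $Y\in\mq$ lies the single point $\vspan{(y,0)}$.
 Above $Y\in\pp_\tau$ lie the two points $\vspan{(\pm y,1)}$, where $y$ is scaled so that $\kappa(y)=c$.

 Take $X,Y\in\mq\cup\pp_\tau$ and fix a point $\widehat X$ above $X$.
 We claim that $\widehat X$ is orthogonal to exactly $M(X,Y)$ points above $Y$.
 If $X$ or $Y$ is in $\mq$, then the term $cab$ vanishes, so $\widehat X$ is orthogonal to all points above $Y$ if $X\perp Y$, and to none otherwise.
 If $X,Y\in\pp_\tau$, then $\widehat X=\vspan{(x,1)}$ is orthogonal to $\vspan{(\pm y,1)}$ if and only if $B(x,y)=\pm c$.
 Since $c^2=\kappa(x)\kappa(y)$, this holds for exactly one sign if $T(X,Y)=1$, and for neither sign otherwise.
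 This proves the claim.

 Consequently, $M^2(X,Y)$ counts the pairs $(\widehat Z,\widehat Y)$ of points of $\widehat\mq$ with $\widehat X\perp\widehat Z\perp\widehat Y$ and $\widehat Y$ above $Y$.
 Each such $\widehat Y$ allows $\theta_{n-2}$ choices of $\widehat Z$, and $s^2$ more if $\widehat Y=\widehat X$.
\end{proof}

\begin{prop}\label{Prop:Identities}
 The following identities hold.
 \begin{align}
  K&=r(sJ-sI-S),\label{Eq:K}\\
  N^\top DN&=0,\label{Eq:NDN}\\
  TN&=rN+r(s-1)J,\label{Eq:TN}\\
  T^2&=s^2I+K+DKD.\label{Eq:TT}
 \end{align}
\end{prop}

\begin{proof}
 The $(X,Y)$-entries of $NN^\top$ and of $NC$ are both given by $|X^\perp\cap Y^\perp\cap\mq|$.
 For $X\in\pp$ and $Y\in\mq$, the line $\vspan{X,Y}$ is tangent if $X\perp Y$ and secant otherwise, by \eqref{Eq:Tangent}.
 So Lemma~\ref{Lm:Pencil}, together with \eqref{Eq:Sizes} for the diagonal of $NN^\top$, yields
 \[
  NN^\top=\theta_{n-3}J+rS+rsI,\qquad NC=\theta_{n-3}J+r(J-N).
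 \]
 The first equation is \eqref{Eq:K}.
 Three of the blocks in Lemma~\ref{Lm:Lift} read
 \[
  2N_\tau^\top N_\tau=s^2I+\theta_{n-2}J-C^2,\qquad
  T_\tau N_\tau=\theta_{n-2}J-N_\tau C,\qquad
  T_\tau^2=s^2I+2(\theta_{n-2}J-N_\tau N_\tau^\top).
 \]
 By the first, $N_+^\top N_+=N_-^\top N_-$, which is \eqref{Eq:NDN}.
 By the second, $TN=\theta_{n-2}J-NC$, which gives \eqref{Eq:TN}.
 The third gives the two diagonal blocks of \eqref{Eq:TT}, and the off-diagonal blocks are zero on both sides.
\end{proof}

\subsection{The eigenspaces}

Define the following subspaces of $\RR^\pp$:
\[
 V_0=\vspan\one,\qquad V_1=DV_0,\qquad V_2=\{Nu : u\in\RR^\mq,\ \one^\top u=0\},\qquad V_3=DV_2.
\]
Let $W$ be the orthogonal complement of their sum, and put
\[
 V_4=\{w\in W: Tw=sw\},\qquad V_5=\{w\in W: Tw=-sw\}.
\]

\begin{prop}\label{Prop:Spaces}
 The space $\RR^\pp$ is the orthogonal direct sum of $V_0,\dots,V_5$.
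 On these subspaces, $T$, $J$, $DJD$, $S$, and $DSD$ act as the following scalars.
 \[
  \begin{array}{c||c|c|c|c|c}
   &T&J&DJD&S&DSD\\ \hline\hline
   V_0&s^2&st&0&s(q-1-s)&-s\\
   V_1&s^2&0&st&-s&s(q-1-s)\\
   V_2&r&0&0&r(q^2-q-1)&-s\\
   V_3&r&0&0&-s&r(q^2-q-1)\\
   V_4&s&0&0&-s&-s\\
   V_5&-s&0&0&-s&-s
  \end{array}
 \]
\end{prop}

\begin{proof}
 Let $U$ be the column space of $N$.
 By \eqref{Eq:Sizes}, $N$ has constant non-zero row sums and constant column sums, so $U=V_0\oplus V_2$ with $V_0\perp V_2$.
 The matrix $D$ is an orthogonal involution, and $U\perp DU$ by \eqref{Eq:NDN}.
 Hence $V_0,\dots,V_3$ are pairwise orthogonal, $\RR^\pp=U\oplus DU\oplus W$, and $DW=W$.

 A point $X\in\pp$ lies on $|X^\perp\cap\mq|=\theta_{n-2}$ tangent lines, so $T$ acts on $V_0$ as $1+(q-1)\theta_{n-2}=s^2$.
 By \eqref{Eq:TN}, it acts on $V_2$ as $r$.
 Since $TD=DT$, it acts on $V_1$ as $s^2$ and on $V_3$ as $r$.
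 Being symmetric, $T$ also preserves $W$.

 Both $J$ and $N^\top$ vanish on $U^\perp=DU\oplus W$.
 So $K$ vanishes on $DU\oplus W$, and $DKD$ vanishes on $U\oplus W$.
 Now \eqref{Eq:TT} says that
 \[
  T^2=s^2I\quad\text{on }W,\qquad\qquad K=T^2-s^2I\quad\text{on }U.
 \]
 The first equation shows that $W=V_4\oplus V_5$, and this sum is orthogonal because $T$ is symmetric.
 By \eqref{Eq:K} we have $S=sJ-sI-K/r$.
 Thus $S$ acts as $-s$ on $U^\perp$, and by the second equation it acts on $V_0$ and $V_2$ as
 \[
  s^2t-s-\frac{s^4-s^2}r=s(q-1-s)\qquad\text{and}\qquad -s-\frac{r^2-s^2}r=r(q^2-q-1).
 \]
 The column for $J$ is clear.
 The remaining two columns follow because $D$ swaps $V_0$ with $V_1$, swaps $V_2$ with $V_3$, and preserves $V_4$ and $V_5$.
\end{proof}

\subsection{Eigenvalues and dual eigenvalues}

\begin{thm}[{Adriaensen and De Boeck \cite[\S 4.3]{adb}}]\label{Thm:Main}
 Let $q$ and $n\geq3$ be odd and let $\eps=\pm1$.
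 Put $r=\eps q^{(n-3)/2}$, $s=qr$, and $t=qs-1$.
 If $q>3$, then $R_0,\dots,R_5$ form a $5$-class association scheme on the anisotropic points of $\mq^\eps(n,q)$.
 With rows and columns numbered $0,\dots,5$, its matrices of eigenvalues and dual eigenvalues are
 {\renewcommand{\arraystretch}{1.6}
 \[
  \mathbf P=\begin{pmatrix}
   1&s^2-1&\frac{s(s+1)(q-3)}4&\frac{s(s-1)(q-1)}4&\frac{s(s+1)(q-1)}4&\frac{s(s-1)(q+1)}4\\
   1&s^2-1&\frac{s(s+1)(q-3)}4&\frac{s(s-1)(q-1)}4&-\frac{s(s+1)(q-1)}4&-\frac{s(s-1)(q+1)}4\\
   1&r-1&\frac{r(q+1)(q-3)}4&-\frac{r(q-1)^2}4&\frac{r(q^2-1)}4&-\frac{r(q^2-1)}4\\
   1&r-1&\frac{r(q+1)(q-3)}4&-\frac{r(q-1)^2}4&-\frac{r(q^2-1)}4&\frac{r(q^2-1)}4\\
   1&s-1&-s&0&0&0\\
   1&-s-1&0&s&0&0
  \end{pmatrix},
 \]
 \[
  \mathbf Q=\begin{pmatrix}
   1&1&\frac{q^2(s^2-1)}{q^2-1}&\frac{q^2(s^2-1)}{q^2-1}&\frac{(q-3)(s+1)t}{2(q-1)}&\frac{(q-1)(s-1)t}{2(q+1)}\\
   1&1&\frac{q^2(r-1)}{q^2-1}&\frac{q^2(r-1)}{q^2-1}&\frac{(q-3)t}{2(q-1)}&-\frac{(q-1)t}{2(q+1)}\\
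   1&1&\frac{q(s-1)}{q-1}&\frac{q(s-1)}{q-1}&-\frac{2t}{q-1}&0\\
   1&1&-\frac{q(s+1)}{q+1}&-\frac{q(s+1)}{q+1}&0&\frac{2t}{q+1}\\
   1&-1&\frac{q(s-1)}{q-1}&-\frac{q(s-1)}{q-1}&0&0\\
   1&-1&-\frac{q(s+1)}{q+1}&\frac{q(s+1)}{q+1}&0&0
  \end{pmatrix}.
 \]}%
 If $q=3$, then $R_2$ is empty and the other relations form a $4$-class association scheme.
 Its matrices arise by deleting row $4$ and column $2$ of $\mathbf P$, and row $2$ and column $4$ of $\mathbf Q$.
\end{thm}

\begin{proof}
 By Proposition~\ref{Prop:Spaces}, the four brackets in \eqref{Eq:Ai} act as follows, where the upper sign belongs to the first space in each row.
 \[
  \begin{array}{c||c|c|c|c}
   &J+DJD-2T&S+DSD&J-DJD&S-DSD\\ \hline\hline
   V_0,V_1&s(qs-2s-1)&s(q-2-s)&\pm s(qs-1)&\pm s(q-s)\\
   V_2,V_3&-2r&r(q^2-2q-1)&0&\pm r(q^2-1)\\
   V_4,V_5&\mp2s&-2s&0&0
  \end{array}
 \]
 Taking sums and differences, and using $A_1=T-I$, we see that $A_i$ acts on $V_j$ as the stated entry $\mathbf P(j,i)$.

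 Put $m_j=\dim V_j$, so that $m_0=m_1=1$ and $m_2=m_3$.
 The trace of $S+sI$ is $s^2t=s(q-s)+r(q^2-1)m_2$, whence
 \[
  m_2=\frac{q^2(s^2-1)}{q^2-1}.
 \]
 The traces of $I$ and $T$ both equal $st$, so
 \begin{align*}
  m_4+m_5&=st-2-2m_2=t\Big(s-\frac{2(qs+1)}{q^2-1}\Big),\\
  m_4-m_5&=t-2s-\frac{2m_2}q=t\Big(1-\frac{2(q+s)}{q^2-1}\Big).
 \end{align*}
 Therefore
 \[
  m_4=\frac{(q-3)(s+1)t}{2(q-1)},\qquad m_5=\frac{(q-1)(s-1)t}{2(q+1)}.
 \]
 Since $|s|\geq3$, all dimensions $m_j$ and all valencies $\mathbf P(0,i)$ are non-zero, except that $m_4=\mathbf P(0,2)=0$ if $q=3$.
 In that case we discard $V_4=0$ and $A_2=0$.
 Now Lemma~\ref{Lm:Criterion} shows that we have an association scheme with matrix of eigenvalues $\mathbf P$, and $\mathbf Q(i,j)=m_j\mathbf P(j,i)/\mathbf P(0,i)$ gives the stated matrix $\mathbf Q$.
\end{proof}

\begin{rmk}
 The scheme is imprimitive, since $R_0\cup\dots\cup R_3$ is the relation of having the same type.
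 Its intersection numbers can be recovered as $p^k_{i,j}=|\pp|^{-1}\sum_h\mathbf Q(k,h)\mathbf P(h,i)\mathbf P(h,j)$.
 The hypothesis $n\geq3$ is implicit in \cite{adb}: for $n=1$ there is just one line, and the relations only record whether the types agree.
\end{rmk}

\section{The orthogonality graph}\label{Sec:Ortho}

Let $A\in\RR^{\pp\times\pp}$ be the adjacency matrix of the graph in which $X$ and $Y$ are adjacent when $X\perp Y$.
Its spectrum was derived in \cite[\S 5.2]{adb} from Theorem~\ref{Thm:Main} and a count of triangles.
With the matrix $N$ at hand, the triangle count can be omitted.

\begin{prop}[{\cite[Theorem 5.1(2)]{adb}}]
 The eigenvalues of $A$ are $s^2$, $r$, $s$, and $-s$, with respective multiplicities
 \[
  1,\qquad \frac{q^2(s^2-1)}{q^2-1},\qquad \frac{(qs-2s-1)t}{2(q-1)},\qquad \frac{(qs+1)t}{2(q+1)}.
 \]
\end{prop}

\begin{proof}
 A hyperplane of $\pg(n,q)$ has $\theta_{n-1}$ points, and two distinct hyperplanes share $\theta_{n-2}$ points.
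 Hence
 \[
  \begin{pmatrix}C&N^\top\\ N&A\end{pmatrix}^2=s^2I+\theta_{n-2}J.
 \]
 The bottom blocks give $AN=\theta_{n-2}J-NC=TN$ and $A^2=s^2I+K$.
 So $A$ agrees with $T$ on the column space $U=V_0\oplus V_2$ of $N$, and $A^2=s^2I$ on the invariant subspace $U^\perp$.
 The multiplicities $a$ and $b$ of $s$ and $-s$ then follow from $1+m_2+a+b=st$ and $s^2+rm_2+s(a-b)=\Tr(A)=0$.
\end{proof}

\end{document}
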